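\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cupl}{\operatorname{cupl}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicity and concentration of positive solutions for $\Phi$-Laplacian problems under Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
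-\Delta_\Phi u+V(\e x)\phi(|u|)u=f(u)\quad\mbox{in}\quad\R^N\quad(N\ge2),
\]
where $\Phi$ is any strictly convex $C^1$ N-function such that $\Phi$ and its conjugate satisfy the $\Delta_2$-condition, $f$ is a continuous function of Berestycki--Lions type, and $V$ is a continuous potential having a local well with bottom $M$. For small $\e$ we find at least $\cat_{M_\delta}(M)$ positive solutions concentrating at $M$. No monotonicity or Ambrosetti--Rabinowitz condition is assumed. Even for the Laplacian, this improves the known lower bound, which is given by the cup-length of $M$. The proof replaces the Nehari manifold by pointwise ordered paths and an order-preserving descent scheme.
\end{abstract}

\section{Introduction}

This paper deals with the number and the location of the positive solutions of
\begin{equation}\tag{$P_\e$}\label{P}
\left\{\begin{array}{l}
-\Delta_\Phi u+V(\e x)\phi(|u|)u=f(u)\quad\mbox{in }\R^N,\\[2pt]
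u\in W^{1,\Phi}(\R^N),
\end{array}\right.
\end{equation}
when $\e>0$ is small. Here $N\ge2$, $\Phi(t)=\int_0^{|t|}\phi(s)s\,ds$ and $\Delta_\Phi u=\operatorname{div}(\phi(|\nabla u|)\nabla u)$. The following models, taken from the list in \cite{AS1}, are covered by our result in the whole range indicated.

\medskip
\noindent\emph{Non-Newtonian fluids:} $\Phi(t)=|t|^p/p$, $1<p<\infty$.\\
\emph{Plasma physics:} $\Phi(t)=|t|^p/p+|t|^q/q$, $1<p<q<\infty$.\\
\emph{Nonlinear elasticity:} $\Phi(t)=(1+t^2)^\alpha-1$, $\alpha>1/2$.\\
\emph{Plasticity:} $\Phi(t)=|t|^p\ln(1+|t|)$, $p>1$.\\
\emph{Generalized Newtonian fluids:} $\Phi(t)=\int_0^{|t|}s^{1-\alpha}(\sinh^{-1}s)^\beta ds$, $0\le\alpha<1$, $\beta>0$.
\medskip

For $\Phi(t)=t^2/2$, the equation is
\[
-\Delta u+V(\e x)u=f(u)\quad\mbox{in }\R^N.
\]
Rabinowitz \cite{Ra} studied it under the global condition $\liminf_{|x|\to\infty}V(x)>\inf V>0$. We use the weaker, local conditions of del Pino and Felmer \cite{DF}.

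\medskip
\noindent\textbf{Condition $(V_1)$:} $V:\R^N\to\R$ is continuous and $\inf_{\R^N}V>0$.

\smallskip
\noindent\textbf{Condition $(V_2)$:} $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^N$.
\medskip

\noindent Solutions are expected to concentrate at the compact set
\[
M=\{x\in\Lambda: V(x)=V_0\},
\]
and their number should reflect its topology. We write $M_\delta=\{x:\dist(x,M)\le\delta\}$. The earlier results fall into two groups.

In the first group, $f$ satisfies a monotonicity condition, so that a Nehari manifold is available, and one obtains $\cat_{M_\delta}(M)$ solutions. This was done by Cingolani and Lazzo \cite{CL} for the Laplacian, and by Alves and Figueiredo \cite{AF1,AF2} for the $p$- and $(p,q)$-Laplacians. Alves and Silva \cite{AS1} treated the $\Phi$-Laplacian under the condition of Rabinowitz. In \cite{AS2} they assumed instead $(V_1)$--$(V_2)$ with $V_0=\inf_{\R^N}V$, and in \cite{AS3} they constructed multi-peak solutions. With $l,m$ as in $(\phi_2)$ below, the papers \cite{AS1,AS2} require $m<\min\{N,Nl/(N-l)\}$, a monotone $\phi$ of class $C^1$ with $\phi(t)/t^{m-2}$ nonincreasing, and a nonlinearity $f$ of class $C^1$ which satisfies the Ambrosetti--Rabinowitz condition and for which $f(t)/t^{m-1}$ is increasing.

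In the second group, $f$ satisfies only the conditions of Berestycki and Lions \cite{BL}. One concentrating solution was found by Byeon and Jeanjean \cite{BJ}; see \cite{BJT} for low dimensions, \cite{Gl} for the $p$-Laplacian and \cite{Am} for the $(p,q)$-Laplacian. For the Laplacian and $N\ge3$, Cingolani, Jeanjean and Tanaka \cite{CJT} obtained $\cupl(M)+1$ solutions, where $\cupl$ is the cup-length over a field. Gallo \cite{Ga} proved a cup-length estimate for nonlinearities of critical growth, which we do not consider here. The number $\cupl(M)+1$ can be strictly smaller than the category. To our knowledge, the estimate by the category has not been proved under Berestycki--Lions conditions for any of these operators, and no multiplicity result under such conditions is available for \eqref{P} with a general $\Phi$.

We prove the conclusion of the first group under the hypotheses of the second, and we remove the restrictions on $\Phi$ listed above. Our assumptions are as follows.

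\medskip
\noindent\textbf{Conditions on $\phi$:} The function $\phi:(0,\infty)\to(0,\infty)$ is continuous, and
\begin{itemize}
\item[$(\phi_1)$] $t\mapsto\phi(t)t$ is strictly increasing;
\item[$(\phi_2)$] there are $1<l\le m<\infty$ with $l\le\phi(t)t^2/\Phi(t)\le m$ for all $t>0$.
\end{itemize}

The growth of $f$ is measured by Cianchi's optimal Sobolev conjugate $\Phi_N$. Put
\[
\Phi_0(t)=\max\{\Phi(t),t\},\qquad H(s)=\Big(\int_0^s\Big(\frac t{\Phi_0(t)}\Big)^{\frac1{N-1}}dt\Big)^{\frac{N-1}N},
\]
and let $\Phi_N(t)=\Phi_0(H^{-1}(t))$ if $0\le t<H(\infty)$, and $\Phi_N(t)=\infty$ if $t\ge H(\infty)$.

\medskip
\noindent\textbf{Conditions on $f$:} The function $f:[0,\infty)\to\R$ is continuous, $F(t)=\int_0^tf(s)\,ds$, and
\begin{itemize}
\item[$(f_1)$] $\displaystyle\lim_{t\to0^+}\frac{f(t)}{\phi(t)t}=0$;
\item[$(f_2)$] $\displaystyle\limsup_{t\to\infty}\frac{tf(t)}{\Phi_N(\lambda t)}\le0$ for every $\lambda>0$ (no condition if $H(\infty)<\infty$);
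\item[$(f_3)$] $F(t_0)>V_0\Phi(t_0)$ for some $t_0>0$.
\end{itemize}
For the Laplacian, $(f_2)$ says that $f^+(t)=o(t^{(N+2)/(N-2)})$ if $N\ge3$, and that $f^+(t)=o(e^{\lambda t^2})$ for all $\lambda>0$ if $N=2$.

By a solution we mean a nonnegative weak solution in $W^{1,\Phi}(\R^N)\cap L^\infty(\R^N)$. A \emph{ground state} is a nontrivial solution of
\begin{equation}\tag{$P_0$}\label{P0}
-\Delta_\Phi U+V_0\phi(|U|)U=f(U)\quad\mbox{in }\R^N
\end{equation}
whose energy $\int_{\R^N}[\Phi(|\nabla U|)+V_0\Phi(U)-F(U)]\,dx$ is least among the nontrivial solutions. Our main result is the following.

\begin{thm}\label{T}
Assume $(\phi_1)$--$(\phi_2)$, $(f_1)$--$(f_3)$ and $(V_1)$--$(V_2)$. For every $\delta>0$ there is $\e_\delta>0$ such that, if $0<\e<\e_\delta$, problem \eqref{P} has at least $\cat_{M_\delta}(M)$ continuous positive solutions. If $u_\e$ is any of them and $x_\e$ is a global maximum point of $u_\e$, then:
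\begin{itemize}
\item[(i)] $\dist(\e x_\e,M)\to0$, and so $V(\e x_\e)\to V_0$, as $\e\to0$;
\item[(ii)] $u_\e(x)\le Ce^{-\alpha_0|x-x_\e|}$, with $C,\alpha_0>0$ independent of $\e$;
\item[(iii)] every sequence $\e_n\to0$ has a subsequence along which $u_{\e_n}(\cdot+x_{\e_n})$ converges to a ground state of \eqref{P0}, in $W^{1,\Phi}(\R^N)$ and uniformly.
\end{itemize}
\end{thm}

Here $\cat_{M_\delta}(M)$ is the smallest $k$ such that $M$ is a union of $k$ closed sets, each of which can be deformed to a point within $M_\delta$. Condition $(f_3)$ is necessary for \eqref{P0} to have a nontrivial solution, by Lemma \ref{curve} below.

Theorem \ref{T} contains the main theorems of \cite{AS1,AS2}. Indeed, the condition of Rabinowitz gives $(V_2)$ with $\Lambda$ a large ball. The hypotheses of those papers near zero give $(f_1)$, and the Ambrosetti--Rabinowitz condition gives $(f_3)$. Their hypotheses at infinity give $tf(t)=o(\Phi_*(t))$, where $\Phi_*$ is the classical Sobolev conjugate. This implies $(f_2)$: when $m<N$, the function $\Phi_*$ satisfies the $\Delta_2$-condition, and both $\Phi_*^{-1}(s)$ and $\Phi_N^{-1}(s)$ are comparable to $\Phi^{-1}(s)s^{-1/N}$ for large $s$.

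The gain over \cite{CJT} already appears for the Laplacian in $\R^3$. Let $M\subset\R^3$ be the complement in $S^3=\R^3\cup\{\infty\}$ of an open tubular neighborhood of a trefoil knot through $\infty$, and let $V=1+\min\{1,\dist(\cdot,M)\}$. Since $M$ has the cohomology of a circle, $\cupl(M)+1=2$ over every field. On the other hand, $\pi_1(M)$ is not free, so $\cat_{M_\delta}(M)=\cat_M(M)\ge3$ for small $\delta$; see \cite{CLOT}.

The proof uses the pointwise order of functions in place of a natural constraint. We first show that, up to an arbitrarily small error in the energy, every nontrivial solution of an autonomous problem is the top of a \emph{nondecreasing} mountain pass path. This path is built from maxima and minima of translates of the solution. It replaces the dilation path of Jeanjean and Tanaka \cite{JT}, which need not be optimal for our $\Phi$. We then place such a path at each point of $M/\e$ and push the whole family down by an order-preserving map. Two ordered functions cannot concentrate at distant points, so the high part of each deformed path keeps a well-defined position near $M$. Following this position in time, we cover $M$ by sets contractible in $M_\delta$, one for each critical point.

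Several ingredients are borrowed. The penalization is a continuous version of the one in \cite{DF}. The idea of confining a descent near the expected solutions by a gradient estimate on an annulus comes from \cite{BJ,CJT}. Our descent map is a form of the classical monotone iteration \cite{Amn}. Ordered paths moved by order-preserving flows are familiar in Aubry--Mather theory \cite{Go,LV}.

\section{Preliminaries on Orlicz--Sobolev spaces}

Integrals without a domain are over $\R^N$, $\|\cdot\|_s$ is the norm of $L^s(\R^N)$, and $C$ denotes constants that may change from line to line. For the facts in this paragraph see \cite{Ad,FIN}. By $(\phi_1)$--$(\phi_2)$, $\Phi$ is an even, strictly convex N-function of class $C^1$, and both $\Phi$ and its conjugate $\widetilde\Phi$ satisfy the $\Delta_2$-condition. The Luxemburg norm satisfies $\|u\|_\Phi\le1+\int\Phi(u)$. A sequence $(u_n)$ is bounded, or tends to zero, in $L^\Phi$ if and only if the same holds for $\int\Phi(u_n)$. The map $u\mapsto\Phi'(u)$ is bounded and continuous from $L^\Phi$ to $L^{\widetilde\Phi}$. The space
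\[
Y=W^{1,\Phi}(\R^N),\qquad\|u\|=\|\nabla u\|_\Phi+\|u\|_\Phi,
\]
is reflexive, contains $C_c^\infty(\R^N)$ as a dense subspace, and embeds compactly in $L^\Phi(B)$ for every ball $B$. We set
\[
K(u)=\int\Phi(|\nabla u|),\qquad\A(\xi)=\phi(|\xi|)\xi,\qquad\A(0)=0.
\]
Then $K\in C^1(Y)$ is convex, and $\A$ is continuous and strictly monotone.

For $s,t\ge0$, condition $(\phi_2)$ gives $\min\{s^l,s^m\}\Phi(t)\le\Phi(st)\le\max\{s^l,s^m\}\Phi(t)$. In particular $\Phi'(st)\le C_s\Phi'(t)$. For the rest of the paper we put
\[
p=\max\{m,2\},\qquad p'=p/(p-1).
\]
On every bounded interval of $[0,\infty)$ we have
\begin{equation}\label{pow}
C^{-1}t^{m-1}\le\Phi'(t)\le Ct^{l-1},\qquad t^p\le C\Phi(t).
\end{equation}
Comparing $t$ with a suitable multiple of $s$, we also get, for every $\eta>0$,
\begin{equation}\label{young}
\begin{gathered}
\Phi'(s)t\le\Phi'(s)s+\Phi'(t)t,\\
\Phi'(s)t\le\eta\Phi(s)+C_\eta\Phi(t),\qquad\Phi'(s)t\le C_\eta\Phi(s)+\eta\Phi(t).
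\end{gathered}
\end{equation}
Let $u\in Y$ and $b>0$. Apply the Sobolev inequality $\|w\|_{N/(N-1)}\le\|\nabla w\|_1$ to $w=\Phi(\min\{u^+,b\})$ and to $w=\Phi(u)$. Using \eqref{young}, we obtain
\begin{equation}\label{iso}
\Phi(b)\,|\{u>b\}|^{\frac{N-1}N}\le m\Big(K(u)+\int_{\{0<u<b\}}\Phi(u)\Big),
\end{equation}
\begin{equation}\label{poin}
\int\Phi(u)\le C_\mu K(u)\quad\mbox{if }|\{u\ne0\}|\le\mu.
\end{equation}

We shall use the following two known results.

\begin{thm}[Cianchi \cite{Ci1,Ci2}]\label{cianchi}
There is $C>0$ such that $\|w\|_{\Phi_N}\le C\|\nabla w\|_{\Phi_0}$ for every weakly differentiable $w$ on $\R^N$ with $|\{w\ne0\}|<\infty$.
\end{thm}

\begin{thm}[Lieberman \cite{Li}]\label{holder}
For every $C_0>0$ there are $\alpha\in(0,1)$ and $C>0$, depending only on $N$, $\Phi$ and $C_0$, such that $\|u\|_{C^{0,\alpha}(B_1)}\le C$ whenever $u\in W^{1,\Phi}(B_2)$ satisfies $|u|\le C_0$ and $|\Delta_\Phi u|\le C_0$ in $B_2$.
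\end{thm}

The H\"older estimate of \cite{Li} requires only growth conditions on $\A$. They hold with the function $g_0(t)=\Phi(t)/t$, because $l-1\le tg_0'/g_0\le m-1$, $\A(\xi)\cdot\xi\ge|\xi|g_0(|\xi|)$ and $|\A(\xi)|\le mg_0(|\xi|)$.

The next three lemmas are versions of standard tools. We prove them because our assumptions on $\phi$ are weaker than usual.

\begin{lem}\label{strong}
(i) Let $\Omega\subset\R^N$ be open and $\xi_n,\xi\in L^\Phi(\Omega)^N$. If $P_n=(\A(\xi_n)-\A(\xi))\cdot(\xi_n-\xi)\to0$ in $L^1(\Omega)$, then $\xi_n\to\xi$ in $L^\Phi(\Omega)^N$.

(ii) If $u_n\rightharpoonup u$ in $Y$ and $K'(u_n)(\zeta(u_n-u))\to0$ for all $\zeta\in C_c^\infty(\R^N)$, then $u_n\to u$ in $W^{1,\Phi}_{loc}(\R^N)$.
\end{lem}
\begin{pf}
(i) By \eqref{young}, $\Phi(|\xi_n|)\le C(P_n+\Phi(|\xi|))$. Along any subsequence on which $P_n\to0$ a.e., this bound and the strict monotonicity of $\A$ give $\xi_n\to\xi$ a.e. The generalized dominated convergence theorem then yields $\int_\Omega\Phi(|\xi_n-\xi|)\to0$.

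(ii) Since $u_n\to u$ in $L^\Phi_{loc}$, the term containing $\nabla\zeta$ tends to zero. By weak convergence, so does $\int\zeta\A(\nabla u)\cdot\nabla(u_n-u)$. Taking $\zeta\ge0$, we can apply (i) on every ball.
\end{pf}

The following nonvanishing lemma is of the type proved by Lieb \cite{Lb}.

\begin{lem}\label{vanish}
Let $(u_n)$ be bounded in $Y$ and suppose that $|\{u_n>b\}|\not\to0$ for some $b>0$. Then there are $y_n\in\R^N$ such that a subsequence of $u_n(\cdot+y_n)$ has a nonzero weak limit.
\end{lem}
\begin{pf}
The functions $w_n=(u_n-b/2)^+$ vanish outside sets of bounded measure, so they are bounded in $W^{1,1}(\R^N)$. On each unit cube $Q$ we have $|\{u_n>b\}\cap Q|^{(N-1)/N}\le C\|w_n\|_{W^{1,1}(Q)}$. Summing over a tiling gives
\[
|\{u_n>b\}|\le C\sup_Q|\{u_n>b\}\cap Q|^{1/N}.
\]
It suffices to take for $y_n$ the center of an almost optimal cube and to use the compact embedding.
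\end{pf}

\begin{lem}\label{comp}
(i) Let $\nu,r,R>0$. If $u\in Y$, $0\le u\le R$ and $-\Delta_\Phi u+\nu\Phi'(u)\le0$ in $\{|x|>r\}$, then $u\le Ce^{-\alpha_0|x|}$, where $\alpha_0=\alpha_0(\Phi,\nu)>0$ and $C=C(\Phi,\nu,r,R)$.

(ii) Let $u\in Y\setminus\{0\}$ be continuous and nonnegative. If on each ball $-\Delta_\Phi u+C\Phi'(u)\ge0$ for some $C>0$, then $u>0$ everywhere.
\end{lem}
\begin{pf}
Let $\Psi=(\Phi')^{-1}$ and $k,\alpha>0$. A radial function $w$ with radial derivative $-\Psi(ke^{-\alpha|x|})$ satisfies
\[
\Delta_\Phi w=\Big(\alpha-\frac{N-1}{|x|}\Big)ke^{-\alpha|x|}\quad\mbox{for }x\neq0.
\]

(i) Take $w(x)=\int_{|x|}^\infty\Psi(ke^{-\alpha s})\,ds$. By \eqref{pow}, $w+|\nabla w|\le Ce^{-\alpha|x|/(m-1)}$. Also $\Phi'(w)\ge ke^{-\alpha(|x|+1)}$, so $-\Delta_\Phi w+\nu\Phi'(w)\ge0$ if $\alpha e^\alpha=\nu$. Choose $k$ so that $w\ge R$ on $B_{r+1}$. Testing both inequalities with $(u-w)^+$ gives $u\le w$.

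(ii) We may assume that $u\ge u(0)/2>0$ on $B_{2r_1}$. Given $r_2>2r_1$, take $w(x)=\int_{|x|}^{r_2}\Psi(ke^{-\alpha s})\,ds$ on $B_{r_2}$. Then $\Phi'(w)\le C'ke^{-\alpha|x|}$, with $C'$ independent of $k$ and $\alpha$. For large $\alpha$ we therefore have $-\Delta_\Phi w+C\Phi'(w)\le0$ in $\{r_1<|x|<r_2\}$. Choose $k$ so small that $w<u(0)/2$. Testing with $(w-u)^+$ gives $u\ge w>0$ in $B_{r_2}$.
\end{pf}

\section{The autonomous case}

In this section we find the ground states of \eqref{P0} and construct nondecreasing mountain pass paths. Put $\nu=\frac12\inf V$. By $(f_1)$ we can fix $a>0$ such that
\[
|f(t)|\le\nu\Phi'(t)\quad\mbox{for }0\le t\le a.
\]
We call $W\in C^1(\R)$ \emph{admissible} if $W(0)=0$, $|W'(t)|\le C\Phi'(|t|)$ on $\R$, and $W'\ge\nu\Phi'$ on $[0,a]$. For such $W$, the functional
\[
E_W(u)=K(u)+\int W(u)
\]
belongs to $C^1(Y)$.

\begin{lem}\label{poho}
Let $W$ be admissible and let $U\ge0$ be a bounded critical point of $E_W$. Then $U$ is uniformly continuous, decays exponentially, and satisfies the Pohozaev identity
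\begin{equation}\label{pohoz}
NE_W(U)=\int\Phi'(|\nabla U|)|\nabla U|.
\end{equation}
\end{lem}
\begin{pf}
Uniform continuity follows from Theorem \ref{holder}. As $U\in L^\Phi$, it implies that $U\to0$ at infinity, and Lemma \ref{comp}(i) gives the decay. Let $U^\theta=U(\cdot/\theta)$. By convexity,
\[
\theta^N\int\Phi(|\nabla U|/\theta)-K(U)\ge K'(U)(U^\theta-U)=-\int W'(U)(U^\theta-U),
\]
with equality at $\theta=1$. Both sides are differentiable in $\theta$; for the right side this holds because $|x|W'(U)\in L^{\widetilde\Phi}$. Their derivatives at $\theta=1$ must agree, so
\[
NK(U)-\int\Phi'(|\nabla U|)|\nabla U|=\int W'(U)\,x\cdot\nabla U=-N\int W(U).
\]
\end{pf}

\subsection{A priori bounds and existence of a solution}

For $R\ge t_0+1$ let $f_R(t)=\min\{1,(R-t)^+\}f(t)$ if $t\ge0$, and $f_R(t)=0$ if $t<0$. The function $W_R(t)=V_0\Phi(t)-\int_0^tf_R$ is admissible, and we write $L_R=E_{W_R}$. Testing with $U^-$ and $(U-R)^+$ shows that every critical point $U$ of $L_R$ satisfies $0\le U\le R$. The next two lemmas give bounds that do not depend on $R$.

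\begin{lem}\label{bound}
For every $K_0>0$ there is $C_0>0$, independent of $R$, such that $\|u\|\le C_0$ whenever $u\in Y$, $K(u)\le K_0$ and $\|L_R'(u)\|\le\nu/2$.
\end{lem}
\begin{pf}
Let $\psi(t)=\min\{t,(a-t)^+\}$. Then $|\psi'|\le1$ and $W_R'(t)\psi(t)\ge\nu\Phi(\psi(t))$ for all $t$. Testing with $\psi(u)$, we get
\[
\nu\int\Phi(\psi(u))\le mK_0+\frac\nu2\Big(2+K_0+\int\Phi(\psi(u))\Big).
\]
This bounds $\int_{\{u\le a/2\}}\Phi(u)$. Then \eqref{iso} bounds $|\{u>a/2\}|$, and \eqref{poin} bounds $\int\Phi((u-a/2)^+)$.
\end{pf}

\begin{lem}\label{infty}
For every $C_0>0$ there is $R_0>0$ such that $u\le R_0$ whenever $0\le u\in Y\cap L^\infty$, $\|u\|\le C_0$ and $-\Delta_\Phi u\le f^+(u)$.
\end{lem}
\begin{pf}
Suppose that $T=\|u\|_\infty\ge4$. Set
\[
b=\max_{[0,T]}f^+,\qquad\mu(k)=|\{u>k\}|,\qquad\varrho=\mu(T/2)^{1/N}>0.
\]
The norm $\|\nabla(u-1)^+\|_{\Phi_0}$ is bounded in terms of $C_0$. Hence Theorem \ref{cianchi} gives $\lambda\in(0,\frac1{2N+2})$, independent of $u$, with
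\begin{equation}\label{weak}
\varrho^N\Phi_N(\lambda T)\le1.
\end{equation}
If $H(\infty)<\infty$, this already bounds $T$. Assume that $H(\infty)=\infty$.

For $T/2\le k<T$ let $y(k)=\int(u-k)^+$, and let $\sigma_k>0$ be the mean of $|\nabla u|$ over $\{u>k\}$. The Sobolev inequality in $W^{1,1}$ gives $y(k)\le\mu(k)^{1+1/N}\sigma_k$. Testing with $(u-k)^+$ and using Jensen's inequality, we get $\mu(k)\Phi(\sigma_k)\le by(k)$. Thus $\sigma_k\le\sigma$, where $\sigma$ is defined by $\Phi(\sigma)/\sigma=b\varrho$. Since $y'=-\mu$ a.e., it follows that
\[
-\big(y^{\frac1{N+1}}\big)'\ge\frac{\sigma^{-N/(N+1)}}{N+1}\quad\mbox{a.e. in }(T/2,T),\qquad y(T/2)\le\sigma\varrho^{N+1}.
\]
Integration gives $T/2\le(N+1)\sigma\varrho$, so $\sigma\ge\lambda T/\varrho$. As $\Phi(t)/t$ is increasing, the definition of $\sigma$ and \eqref{weak} yield
\[
bT\ge\Phi(\lambda T/\varrho)\ge\Phi\big(\lambda T\,\Phi_N(\lambda T)^{1/N}\big).
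\]
Since $t/\Phi_0(t)$ is nonincreasing, $H(s)\ge s\Phi_0(s)^{-1/N}$, that is, $t\Phi_N(t)^{1/N}\ge H^{-1}(t)$. Hence $bT\ge\Phi_N(\lambda T)$ if $T$ is large. On the other hand, $H$ is concave, so $\Phi_N(t)/t$ increases to infinity, and $(f_2)$ gives $T\max_{[0,T]}f^+=o(\Phi_N(\lambda T))$ as $T\to\infty$. Therefore $T$ is bounded.
\end{pf}

By $(f_3)$, the function $u_*(x)=t_0\min\{1,(r+1-|x|)^+\}$ satisfies $L_R(u_*)<0$ for a fixed large $r$. The number $c^*=\max_{0\le s\le1}L_R(su_*)$ does not depend on $R$. If $U$ is a critical point of $L_R$ with $L_R(U)\le c^*$, then $K(U)\le Nc^*$ by \eqref{pohoz}. Lemmas \ref{bound} and \ref{infty} then give
\begin{equation}\label{apriori}
\|U\|\le C_0,\qquad 0\le U\le R_0,
\end{equation}
with $C_0,R_0$ independent of $R$. From now on we fix
\[
R=\max\{R_0,t_0\}+2,\qquad L=L_R.
\]
Every solution of \eqref{P0} is a critical point of $L_{R'}$ for some $R'$. So, by \eqref{apriori}, \emph{the solutions of \eqref{P0} with energy at most $c^*$ are exactly the critical points of $L$ with $L\le c^*$}, and their energy is given by $L$. Define
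\[
\Gamma=\{\gamma\in C([0,1],Y):\gamma(0)=0,\ L(\gamma(1))<0\},\qquad c=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}L(\gamma(t)).
\]

\begin{prop}\label{exist}
We have $0<c\le c^*$, and $L$ has a nontrivial critical point $U$ with $L(U)\le c$.
\end{prop}
\begin{pf}
Clearly $c\le c^*$. Put $I(u)=K(u)+\nu\int\Phi(u)$. By the choice of $a$, and since $f_R$ has compact support,
\begin{equation}\label{low}
\min\{L(u),L'(u)u\}\ge I(u)-C|\{u>a\}|.
\end{equation}
With \eqref{iso}, this gives $L\ge I-CI^{N/(N-1)}$, whence $c>0$.

Following Jeanjean \cite{Je}, consider on $\R\times Y$ the $C^1$ functional
\[
\widehat L(s,v)=L(v(e^{-s}\cdot))=e^{Ns}\int\big[\Phi(e^{-s}|\nabla v|)+W_R(v)\big].
\]
Its mountain pass level is also $c$. Apply the minimax principle \cite[Theorem 2.8]{Wi} to paths $(0,\gamma_n)$, where $(\gamma_n)\subset\Gamma$ is minimizing. It gives a Palais--Smale sequence $(s_n,v_n)$ for $\widehat L$ at level $c$ whose distance to these paths tends to zero. In particular $s_n\to0$, and $u_n=v_n(e^{-s_n}\cdot)$ satisfies
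\[
L(u_n)\to c,\qquad L'(u_n)\to0,\qquad\int\Phi'(|\nabla u_n|)|\nabla u_n|\to Nc.
\]
By Lemma \ref{bound}, $(u_n)$ is bounded. If $|\{u_n>a\}|\to0$, then \eqref{low} gives $u_n\to0$ in $Y$, contrary to $c>0$. So, by Lemma \ref{vanish}, we may assume after translations that $u_n\rightharpoonup U\ne0$. By Lemma \ref{strong}(ii) the convergence is strong in $W^{1,\Phi}_{loc}$. Hence $L'(U)=0$, and \eqref{pohoz} and Fatou's lemma give $L(U)\le c$.
\end{pf}

\subsection{Nondecreasing paths and ground states}

A curve $\pi$ in $Y$ is called \emph{nondecreasing} if $\pi(\tau)\le\pi(\tau')$ a.e. whenever $\tau\le\tau'$. The next lemma is the first main step of the proof. It needs no symmetry of the solution.

\begin{lem}\label{curve}
Let $W$ be admissible and let $U\ge0$ be a nontrivial bounded critical point of $E=E_W$. There are $C_1,c_1>0$ with the following property. For all $\eta\in(0,1)$ and $\tau_1>0$ there is a continuous nondecreasing curve $\pi:(-\infty,\tau_1]\to Y$ such that $0\le\pi(\tau)\le\|U\|_\infty$, $\|\pi(\tau)\|_1\to0$ as $\tau\to-\infty$, and
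\[
\|\pi(\tau)\|_1\le C_1(1+\tau^+),\qquad E(\pi(\tau))\le E(U)+\eta\,(C_1-c_1\tau^+)\qquad\mbox{for all }\tau\le\tau_1.
\]
\end{lem}
\begin{pf}
Call $u\in Y$ a subsolution if $E'(u)\varphi\le0$ for all $0\le\varphi\in Y$, and a supersolution if the opposite inequality holds.

\step{Step 1: Maxima and minima.}
We recall Kato's argument. Let $u,v$ be subsolutions, $0\le\varphi\in C_c^\infty$ and $\vartheta_k=\min\{1,k(u-v)^+\}$. Test the two inequalities with $\vartheta_k\varphi$ and $(1-\vartheta_k)\varphi$, and add them. Since $(\A(\nabla u)-\A(\nabla v))\cdot\nabla\vartheta_k\ge0$,
\[
\int\big[\vartheta_k\A(\nabla u)+(1-\vartheta_k)\A(\nabla v)\big]\cdot\nabla\varphi+\int\big[\vartheta_kW'(u)+(1-\vartheta_k)W'(v)\big]\varphi\le0.
\]
Letting $k\to\infty$ and using density, we see that $\max\{u,v\}$ is a subsolution. In the same way, the minimum of two supersolutions is a supersolution.

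For $h\in(0,1)$ and $j\ge0$ put $U_j=U(\cdot-jhe_1)$ and
\[
w_j=\max\{U_0,\dots,U_j\},\qquad w_{-j}=\min\{U_0,\dots,U_j\}.
\]
Then $w_j$ is a subsolution and $w_{-j}$ is a supersolution. Let $\pi_h:\R\to Y$ be the piecewise affine curve with $\pi_h(jh)=w_j$ for $j\in\mathbb Z$. It is nondecreasing and $\pi_h(0)=U$. The exponential decay of $U$ gives $\|\pi_h(\tau)\|_1\to0$ as $\tau\to-\infty$, and $\|\pi_h(\tau)\|_1\le C(1+\tau^+)$ with $C$ independent of $h$.

\step{Step 2: The energy along $\pi_h$.}
Let $v,w$ be consecutive vertices, where $w$ has the index of larger absolute value. By Step 1, $E'(w)(w-v)\le0$, whatever the sign of the indices. If $u=v+s(w-v)$ with $s\in[0,1]$, convexity gives
\[
K(u)-K(v)\le s\big(K(w)-K(v)\big)\le K'(w)(u-v)\le-\int W'(w)(u-v).
\]
Moreover $\|w-v\|_\infty\le\|U_1-U_0\|_\infty$, which tends to zero with $h$. Since $W'$ is uniformly continuous on $[0,\|U\|_\infty]$,
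\[
E(u)-E(v)\le\int\big[W(u)-W(v)-W'(w)(u-v)\big]\le\varpi(h)\|u-v\|_1,
\]
where $\varpi(h)\to0$ as $h\to0$ and $\varpi(h)$ does not depend on the vertices. Along a nondecreasing curve the $L^1$ distances add up. Hence
\begin{equation}\label{flat}
E(\pi_h(\tau))\le E(U)+\varpi(h)\|\pi_h(\tau)-U\|_1\quad\mbox{for all }\tau\in\R.
\end{equation}

\step{Step 3: Growth of $K$.}
After a translation we may assume that $U(0)=2b>0$. Choose $0<r_1<r_2$ such that $U\ge b$ on $\overline B_{2r_1}$ and $U\le b/2$ outside $B_{r_2}$. Let $h\le r_1$ and $\tau>0$. Write $x=(x_1,x_2,x'')$, where $x''$ is absent if $N=2$. If $0\le x_1\le\tau$ and $|x''|\le r_1$, the function $\pi_h(\tau)$ is at least $b$ at $(x_1,0,x'')$ and at most $b/2$ at $(x_1,r_2,x'')$. By Jensen's inequality, the integral of $\Phi(|\nabla\pi_h(\tau)|)$ over almost every such segment is at least $r_2\Phi(b/(2r_2))$. Therefore
\[
K(\pi_h(\tau))\ge c_1\tau^+,
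\]
with $c_1>0$ independent of $h$.

\step{Step 4: A small dilation.}
By \eqref{flat} we can fix $h\le r_1$ such that $E(\pi_h(\tau))\le E(U)+\eta$ for $\tau\le\tau_1$. Let $\theta=1+\eta$ and $\pi(\tau)=\pi_h(\tau)(\cdot/\theta)$. Since $\Phi(t/\theta)\le\Phi(t)/\theta$,
\[
E(\pi(\tau))\le\theta^NE(\pi_h(\tau))-\theta^{N-1}\eta K(\pi_h(\tau))\le(1+\eta)^N(E(U)+\eta)-\eta c_1\tau^+.
\]
The lemma follows, with $C_1$ independent of $\eta$ and $\tau_1$.
\end{pf}

We shall join these curves to the origin by a segment.

\begin{lem}\label{segment}
There is $q>0$ such that, if $u\in Y$, $0\le u\le R$ and $\|u\|_p\le q$, then
\[
L'(u)u\ge L(u)-\frac c2\qquad\mbox{and}\qquad L(su)\le sL(u)+(1-s)\frac c2\quad\mbox{for }0\le s\le1.
\]
\end{lem}
\begin{pf}
By $(\phi_2)$ and $(f_1)$, the function $tW_R'(t)-W_R(t)$ is nonnegative for small $t>0$. So it is at least $-Ct^p$ on $[0,R]$, and $L'(u)u\ge L(u)-C\|u\|_p^p$. Choose $q$ with $Cq^p=c/2$. The first inequality, applied to $su$, shows that $(L(su)-c/2)/s$ is nondecreasing on $(0,1]$. This gives the second one.
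\end{pf}

\begin{thm}\label{auto}
(a) There is $c_0>0$ with the following property. If $W$ is admissible, $\mu\ge0$ and $W\ge W_R+\mu\Phi$ on $[0,R]$, then every nontrivial critical point $U$ of $E_W$ with $0\le U\le R$ satisfies $E_W(U)\ge c+c_0\mu$.

(b) Problem \eqref{P0} has a ground state. The ground states are exactly the critical points of $L$ at level $c$.

(c) There are $0<q_0<Q_0$ such that $q_0\le\int U^p\le Q_0$ for every ground state $U$, and such that the following holds. For every $\kappa\in(0,c/16)$ there is a nondecreasing path $\gamma\in\Gamma$, whose elements take values in $[0,R]$ and vanish outside a common ball, with
\[
L(\gamma(1))<-1,\qquad\max_tL(\gamma(t))\le c+\frac\kappa3,
\]
\[
q_0\le\int\gamma(t)^p\le Q_0\quad\mbox{whenever }L(\gamma(t))\ge c-2\kappa.
\]
\end{thm}
\begin{pf}
(a) By \eqref{pow} there is $c_0>0$ such that $\int\Phi(u)\ge c_0$ if $0\le u\le R$ and $\|u\|_p\ge q$. Let $\eta\in(0,1)$, and apply Lemma \ref{curve} with $\tau_1$ so large that $L(\pi(\tau_1))\le E_W(\pi(\tau_1))<-2$. Then $\|\pi(\tau_1)\|_p>q$. Otherwise, by Lemma \ref{segment}, the segment from $0$ to $\pi(\tau_1)$ would be a path in $\Gamma$ on which $L\le c/2$. So there is $\tau_0<\tau_1$ with $\|\pi(\tau_0)\|_p=q$.

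Let $\gamma\in\Gamma$ be the segment from $0$ to $\pi(\tau_0)$ followed by $\pi|_{[\tau_0,\tau_1]}$. This path is nondecreasing. On its second part, $L\le E_W-c_0\mu\le E_W(U)+C_1\eta-c_0\mu$. On the segment, $L\le\max\{c/2,L(\pi(\tau_0))\}$. Hence $c\le E_W(U)+C_1\eta-c_0\mu$, and we let $\eta\to0$.

(b) By (a) and Proposition \ref{exist}, $c$ is the least value of $L$ at a nontrivial critical point. Since $c\le c^*$, the claim follows from the observation after \eqref{apriori}.

(c) The ground states are bounded in $L^p$ by \eqref{apriori} and \eqref{pow}. They satisfy $\|U\|_p>q$ by Lemma \ref{segment}. Fix one of them, assume as we may that $C_1\ge c$, and take the path built in (a) with $W=W_R$ and $\eta=\kappa/(4C_1)$. On this path $L\le c+\kappa/4$.

Let $u$ be a point of the path with $L(u)\ge c-3\kappa$. If $u=\pi(\tau)$, then $c_1\tau^+\le13C_1$. If $u=s\pi(\tau_0)$, then $s>1/2$, since otherwise $L(u)\le3c/4+\kappa/8<c-3\kappa$. In both cases
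\[
(q/2)^p\le\int u^p\le q^p+R^{p-1}C_1(1+13C_1/c_1),
\]
and these bounds do not depend on $\kappa$. Finally, multiply the path by $\zeta(\cdot/n)$, where $\zeta\in C_c^\infty(\R^N,[0,1])$ equals $1$ near $0$. As $n\to\infty$, the new paths converge to the old one in $Y$ and in $L^p$, uniformly in $t$. For large $n$ they have the required properties, with suitable $q_0,Q_0$ independent of $\kappa$.
\end{pf}

\section{The nonautonomous case}

We now introduce a penalized problem and study its compactness. Let $0<\e\le1$. Fix $\chi\in C_c(\Lambda,[0,1])$ with $\chi=1$ near $M$, and put $Z=\operatorname{supp}\chi$, $Z_\e=Z/\e$ and $\Lambda_\e=\Lambda/\e$. Define
\[
g(z,t)=\chi(z)f_R(t)+(1-\chi(z))\min\{f_R(t),\nu\Phi'(t^+)\},\qquad G(z,t)=\int_0^tg(z,s)\,ds.
\]
The function $g$ is continuous, $g\le f_R$ and $|g|\le|f_R|$. We have $g=f_R$ if $t\le a$ or $\chi(z)=1$, and $g\le\nu\Phi'(t^+)$ if $z\notin Z$.

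Let $X_\e=\{u\in Y:\int V(\e x)\Phi(u)<\infty\}$. It is a reflexive space, normed by $\|\nabla u\|_\Phi$ plus the Luxemburg norm of $u$ with weight $V(\e x)$, and it embeds continuously in $Y$. On $X_\e$ we consider the $C^1$ functionals
\[
A_\e(u)=K(u)+\int V(\e x)\Phi(u),\qquad J_\e(u)=A_\e(u)-\int G(\e x,u).
\]
All our arguments take place below the following supersolution.

\begin{lem}\label{barrier}
There is $\omega_\e\in X_\e$, with $0\le\omega_\e\le R$ and $\omega_\e=R$ on $Z_\e$, such that
\begin{equation}\label{super}
A_\e'(\omega_\e)\varphi\ge\int\Big[g(\e x,\omega_\e)+\frac\nu2\Phi'(\omega_\e)\Big]\varphi\quad\mbox{for all }0\le\varphi\in X_\e.
\end{equation}
Moreover, $\int\omega_\e^s<\infty$ for every $s>0$, and $\int_{\R^N\setminus\Lambda_\e}\Phi(\omega_\e)\to0$ as $\e\to0$.
\end{lem}
\begin{pf}
Let $\omega=\omega_\e$ be the unique minimizer of $K(w)+\frac14\int V(\e x)\Phi(w)$ among the $w\in X_\e$ with $w\ge R$ a.e. on $Z_\e$. By truncation, $0\le\omega\le R$. Nonnegative variations are allowed, so
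\[
A_\e'(\omega)\varphi\ge\frac34\int V(\e x)\Phi'(\omega)\varphi\ge\frac{3\nu}2\int\Phi'(\omega)\varphi\quad\mbox{for }\varphi\ge0.
\]
Since $g(z,R)=0$, we have $g(\e x,\omega)\le\nu\Phi'(\omega)$ a.e. in $\R^N$. This proves \eqref{super}.

Put $\mathcal E=\Phi'(|\nabla\omega|)|\nabla\omega|+\frac14V(\e x)\Phi'(\omega)\omega$. Comparison with $R\zeta(\e x)$, for a fixed cut-off function $\zeta$ equal to $1$ on $Z$, gives $\int\mathcal E\le C\e^{-N}$. Let $\alpha=\frac12\min\{1,\nu/2\}$ and $d_n=\min\{n,\dist(\cdot,Z_\e)\}$. The variation $(e^{\alpha d_n}-1)\omega$ vanishes on $Z_\e$, so it is allowed with both signs. By \eqref{young},
\[
\int(e^{\alpha d_n}-1)\mathcal E\le\alpha\int e^{\alpha d_n}\Phi'(|\nabla\omega|)\omega\le\frac12\int e^{\alpha d_n}\mathcal E.
\]
Thus $\int e^{\alpha d_n}\mathcal E\le2\int\mathcal E$. Letting $n\to\infty$, we find
\[
\int e^{\alpha\dist(x,Z_\e)}\Phi(\omega)\le C\e^{-N}.
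\]
The integrability of $\omega^s$ follows from \eqref{pow} and H\"older's inequality. The last claim follows because $\dist(x,Z_\e)\ge\dist(Z,\R^N\setminus\Lambda)/\e$ outside $\Lambda_\e$.
\end{pf}

Let
\[
\D_\e=\{u\in X_\e:0\le u\le\omega_\e\},
\]
with the topology of $X_\e$. By \eqref{pow}, convergence in $\D_\e$ implies convergence in $L^p$. Since $g\le f_R$, and $V\ge V_0$ in $\Lambda$,
\begin{equation}\label{JL}
J_\e(u)\ge L(u)-V_0\int_{\R^N\setminus\Lambda_\e}\Phi(\omega_\e)\quad\mbox{for }u\in\D_\e.
\end{equation}
We measure the size of $J_\e'$ by the slope
\[
S_\e(u)=\sup\{J_\e'(u)\varphi:\varphi\in X_\e\cap L^p,\ \|\varphi\|_p\le1\}\in[0,\infty].
\]

\begin{lem}\label{PS}
Fix $\e$. If $u_n\in\D_\e$, $J_\e(u_n)$ is bounded and $S_\e(u_n)\to0$, then a subsequence of $(u_n)$ converges in $\D_\e$ to a critical point of $J_\e$.
\end{lem}
\begin{pf}
As $|G(\e x,u_n)|\le C\Phi(\omega_\e)$, the sequence is bounded in $X_\e$. We may assume that it converges weakly and a.e. to some $u\in\D_\e$. Since $|u_n-u|\le\omega_\e$, we have $J_\e'(u_n)(u_n-u)\to0$. By dominated convergence, the terms of order zero in this expression tend to zero, and so does $\int V(\e x)\Phi(u_n-u)$. Thus $(K'(u_n)-K'(u))(u_n-u)\to0$, and Lemma \ref{strong}(i) gives $u_n\to u$ in $X_\e$. Then $J_\e'(u)$ vanishes on $X_\e\cap L^p$. This subspace contains the bounded functions of $X_\e$, so it is dense.
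\end{pf}

The next proposition describes the almost critical points near the level $c$ as $\e\to0$.

\begin{prop}\label{key}
Let $\e_n\to0$ and $u_n\in\D_{\e_n}$. Suppose that $(u_n)$ is bounded in $L^p$, $J_{\e_n}(u_n)\to c$ and $S_{\e_n}(u_n)\to0$. Then, along a subsequence, there are $y_n\in\R^N$, $z\in M$ and a ground state $U$ such that $\e_ny_n\to z$ and $u_n(\cdot+y_n)\to U$ in $Y$.
\end{prop}
\begin{pf}
Since $|G(z,t)|\le\nu\Phi(t)+Ct^p$ for $t\ge0$, the sequence $(u_n)$ is bounded in $Y$.

\step{Step 1: Profiles.}
Suppose that $u_n(\cdot+y_n)\rightharpoonup U\ne0$ along a subsequence. By the last claim of Lemma \ref{barrier}, $\dist(y_n,\Lambda_{\e_n})$ is bounded, so we may assume that $\e_ny_n\to z\in\overline\Lambda$. For $\zeta\in C_c^\infty$, the functions $\zeta\,(u_n(\cdot+y_n)-U)$ tend to zero in $L^p$, and the coefficients of the translated equation converge locally uniformly. Hence Lemma \ref{strong}(ii) applies. So $u_n(\cdot+y_n)\to U$ in $W^{1,\Phi}_{loc}$, and $U$ is a critical point of $E_z:=E_W$, where $W=V(z)\Phi-G(z,\cdot)$. This $W$ is admissible, and Theorem \ref{auto}(a) gives
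\begin{equation}\label{each}
E_z(U)\ge c+c_0(V(z)-V_0)\ge c.
\end{equation}

In particular, $K(U)+\int\Phi(U)$ is bounded below by a fixed positive number. So there is a largest $k\ge0$ for which some subsequence admits $y_n^1,\dots,y_n^k$ with $|y_n^i-y_n^j|\to\infty$ for $i\neq j$ and $u_n(\cdot+y_n^i)\rightharpoonup U^i\ne0$. Pass to such a subsequence, with $\e_ny_n^i\to z_i\in\overline\Lambda$. Choose $\rho_n\to\infty$ so slowly that $\e_n\rho_n\to0$, the balls $B_{2\rho_n}(y_n^i)$ are disjoint, and
\begin{equation}\label{balls}
\|u_n(\cdot+y_n^i)-U^i\|_{W^{1,\Phi}(B_{2\rho_n})}\to0\quad\mbox{for each }i.
\end{equation}

\step{Step 2: The remainder.}
Let $\Omega_n$ be the complement of these balls. Take functions $0\le\zeta_n\le1$ with $|\nabla\zeta_n|\le1$, equal to $1$ on $\Omega_n$ and to $0$ on each $B_{\rho_n}(y_n^i)$. Then $|\{\zeta_nu_n>a\}|\to0$. Otherwise Lemma \ref{vanish} would give one more profile of $(u_n)$, diverging from the others, contrary to the choice of $k$.

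Now $J_{\e_n}'(u_n)(\zeta_nu_n)\to0$. By \eqref{balls} and \eqref{young}, the annuli $\{\rho_n<|x-y_n^i|<2\rho_n\}$ contribute $o(1)$ to this quantity. Also, $g(z,t)t$ is bounded, and it is at most $\frac12V(z)\Phi'(t)t$ for $0\le t\le a$. Consequently
\[
\int_{\Omega_n}\Big[\Phi(|\nabla u_n|)+\frac12V(\e_nx)\Phi(u_n)\Big]\le C|\{\zeta_nu_n>a\}|+o(1)\to0.
\]
Together with \eqref{balls}, this gives $c=\sum_{i=1}^kE_{z_i}(U^i)$. By \eqref{each}, $k=1$ and $V(z_1)=V_0$, so $z_1\in M$ by $(V_2)$. Then $E_{z_1}=L$, the function $U^1$ is a ground state, and $u_n(\cdot+y_n^1)\to U^1$ in $Y$.
\end{pf}

\section{Multiplicity of solutions: preliminary results}

This section provides a barycenter map and a descent that respects the order. From now on $\delta>0$ is fixed and $\rho=\delta/22$.

\subsection{Concentrated functions and their barycenters}

Let $\Pi$ be the nearest point projection onto a closed ball $\overline B_{\rho_0}\supset M_\delta$. For $u,v\in\D_\e$ put
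\[
\dd(u,v)=\int|u^p-v^p|,\qquad\beta(u)=\frac{\int\Pi(\e x)u^p}{\int u^p}\quad(u\ne0),
\]
\[
\Xi(u)=\max\Big\{q_0-\int u^p,\ \int u^p-Q_0,\ \min_{z\in M}\int_{\{|\e x-z|>\rho\}}u^p\Big\}.
\]
Thus $\Xi(u)$ is small when $u$ has the right size and is concentrated near a point of $M/\e$. Clearly $|\Xi(u)-\Xi(v)|\le\dd(u,v)$. Set $\ell=3\rho_0/q_0$, and fix $r>0$ with
\[
9r<q_0,\qquad3\ell r\le\rho.
\]

\begin{lem}\label{bary}
Let $u,v\in\D_\e$ satisfy $\Xi(u),\Xi(v)\le3r$. Then $\beta(u)\in M_{2\rho}$ and $|\beta(u)-\beta(v)|\le\ell\,\dd(u,v)$. If in addition $u\le v$, then $|\beta(u)-\beta(v)|\le6\rho$.
\end{lem}
\begin{pf}
We have $\int u^p\ge2q_0/3>6r$. Let $z_u,z_v\in M$ realize the minima in $\Xi(u)$ and $\Xi(v)$. Then
\[
|\beta(u)-z_u|\le\rho+2\rho_0\frac{3r}{2q_0/3}\le2\rho,
\]
and likewise for $v$. The Lipschitz bound follows from the identity
\[
(\beta(u)-\beta(v))\int u^p=\int(\Pi(\e x)-\beta(v))(u^p-v^p).
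\]
Finally, if $u\le v$ and $|z_u-z_v|>2\rho$, then
\[
\int u^p\le\int_{\{|\e x-z_u|>\rho\}}u^p+\int_{\{|\e x-z_v|>\rho\}}v^p\le6r,
\]
which is false. So $|z_u-z_v|\le2\rho$, and the last claim follows.
\end{pf}

\begin{lem}\label{annulus}
There is $\eta\in(0,1)$ such that $S_\e(u)\ge2\eta$ whenever $\e<\eta$, $u\in\D_\e$, $r<\Xi(u)\le3r$ and $|J_\e(u)-c|\le\eta$.
\end{lem}
\begin{pf}
Otherwise there is a sequence as in Proposition \ref{key} with $\Xi(u_n)>r$. Along a subsequence, $u_n(\cdot+y_n)\to U$ in $L^p$ and $\e_ny_n\to z\in M$. Since $q_0\le\int U^p\le Q_0$, this gives $\Xi(u_n)\to0$, a contradiction.
\end{pf}

\subsection{An order-preserving descent}

As $f$ is only continuous, we run the descent for a nearby functional. It is essential that the constant
\[
C_2=4p\,(4Q_0)^{1/p'}
\]
in (iv) below depends neither on $\e$ nor on the approximation.

\begin{prop}\label{scheme}
Fix $\e$ and $\sigma,h>0$. There are a functional $\widetilde J\in C^1(X_\e)$, with slope $\widetilde S$ defined in the same way as $S_\e$, a continuous map $T:\D_\e\to\D_\e$ and a constant $C_3>0$ with the following properties, where $\Theta(u)=\widetilde J(u)-\widetilde J(Tu)$.
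\begin{itemize}
\item[(i)] $|\widetilde J-J_\e|\le\sigma$ and $S_\e\le\widetilde S+\sigma$ on $\D_\e$.
\item[(ii)] $T0=0$, and $u\le v$ implies $Tu\le Tv$.
\item[(iii)] $\Theta(u)\ge0$, $\ \dd(u,Tu)^2\le h^2\Theta(u)$ and $\widetilde S(Tu)^2\le C_3\Theta(u)$.
\item[(iv)] If $\int u^p\le2Q_0$ and $\int(Tu)^p\le2Q_0$, then $\widetilde S(Tu)\,\dd(u,Tu)\le C_2\Theta(u)$.
\end{itemize}
\end{prop}
\begin{pf}
We write $\omega=\omega_\e$.

\step{Step 1: The functional.}
By Lemma \ref{barrier} and \eqref{pow}, $\Phi'(\omega)\in L^{p'}$. Choose $\sigma'\in(0,\nu/2)$ with $\sigma'\big(\int\Phi(\omega)+\|\Phi'(\omega)\|_{p'}\big)\le\sigma$. The functions $f_R$ and $\min\{f_R,\nu\Phi'\}$ are continuous on $[0,R]$ and are $o(\Phi')$ at zero. So on $[0,R]$ they can be approximated within $\sigma'\Phi'(t)$ by functions in $C_c^\infty(0,\infty)$. Inserting these in the definition of $g$, we obtain a function $\widetilde g$ such that $\widetilde g(z,0)=0$ and, for all large $\lambda$,
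\begin{equation}\label{lip}
|\widetilde g(z,t)-g(z,t)|\le\sigma'\Phi'(t),\qquad|\widetilde g(z,s)-\widetilde g(z,t)|\le\frac\lambda2|s^{p-1}-t^{p-1}|
\end{equation}
for $z\in\R^N$ and $s,t\in[0,R]$. Let $\widetilde G$ be the primitive of $\widetilde g$ vanishing at $t=0$, and let $\widetilde J(u)=A_\e(u)-\int\widetilde G(\e x,u)$. Then (i) holds.

\step{Step 2: The map.}
By \eqref{lip}, $g_\lambda(z,t)=\lambda t^{p-1}+\widetilde g(z,t)$ is nondecreasing in $t\in[0,R]$, and $0\le g_\lambda\le2\lambda t^{p-1}$ there. For $u\in\D_\e$ let $v=Tu$ be the minimizer on $X_\e\cap L^p$ of the strictly convex and coercive functional
\[
v\mapsto A_\e(v)+\frac\lambda p\int|v|^p-\int g_\lambda(\e x,u)v.
\]
It satisfies
\begin{equation}\label{Teq}
A_\e'(v)\varphi+\lambda\int|v|^{p-2}v\varphi=\int g_\lambda(\e x,u)\varphi\quad\mbox{for all }\varphi\in X_\e\cap L^p.
\end{equation}
Clearly $T0=0$. If $u_1\le u_2$, subtracting the two equations and testing with $(Tu_1-Tu_2)^+$ gives $Tu_1\le Tu_2$. By \eqref{super} and \eqref{lip}, $\omega$ is a supersolution of \eqref{Teq} with $u=\omega$, so the same argument gives $T\omega\le\omega$. Hence $T$ maps $\D_\e$ into itself, and (ii) holds.

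If $u_n\to u$ in $\D_\e$, then $g_\lambda(\e x,u_n)\to g_\lambda(\e x,u)$ in $L^{p'}$. Test the difference of the equations with $Tu_n-Tu$, whose modulus is at most $\omega$. Each of the three nonnegative terms on the left tends to zero. So $Tu_n\to Tu$ in $L^p$, and $\nabla Tu_n\to\nabla Tu$ in $L^\Phi$ by Lemma \ref{strong}(i). By dominated convergence, $Tu_n\to Tu$ in $X_\e$.

\step{Step 3: The estimates.}
Let $v=Tu$, $\xi=v^{p-1}-u^{p-1}$, $w=\max\{u,v\}$ and $D=\int\xi(v-u)\ge0$. By convexity and \eqref{Teq},
\[
A_\e(u)-A_\e(v)\ge A_\e'(v)(u-v)=\lambda D+\int\widetilde g(\e x,u)(u-v).
\]
By \eqref{lip}, $\int[\widetilde G(\e x,u)-\widetilde G(\e x,v)]\le\int\widetilde g(\e x,u)(u-v)+\lambda D/2$. Thus $\Theta(u)\ge\lambda D/2$. Since $p\ge2$, we have $\xi^2\le(p-1)w^{p-2}\xi(v-u)$ pointwise, and H\"older's inequality gives
\[
\|\xi\|_{p'}^2\le(p-1)\|w\|_p^{p-2}D\le\frac{2(p-1)}\lambda\|w\|_p^{p-2}\Theta(u).
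\]
Next, $|u^p-v^p|\le p'w|\xi|$, and $\widetilde J'(v)\varphi=\int[\widetilde g(\e x,u)-\widetilde g(\e x,v)-\lambda\xi]\varphi$ by \eqref{Teq}. Hence
\[
\dd(u,v)\le p'\|w\|_p\|\xi\|_{p'},\qquad\widetilde S(v)\le2\lambda\|\xi\|_{p'}.
\]
Multiplying these, we get $\widetilde S(v)\dd(u,v)\le4p\|w\|_p^{p-1}\Theta(u)$, which proves (iv). Since $w\le\omega$, we also get $\lambda\,\dd(u,v)^2+\lambda^{-1}\widetilde S(v)^2\le C\Theta(u)$, with $C$ independent of $\lambda$ and $u$. Fixing $\lambda$ large gives (iii).
\end{pf}

By (iv), an orbit of $T$ cannot cross a region of large slope without losing energy. We shall use this fact twice, in the following form.

\begin{lem}\label{cross}
Let $\widetilde J,T$ be as in Proposition \ref{scheme}, with $h\le r$. Let $\alpha\in\R$, $b\ge h$ and $\theta>0$. Let $u_j=T^ju_0$ for $0\le j\le n$, and let $\psi_j$ be real numbers with $\psi_0\le\alpha$ and $|\psi_j-\psi_{j-1}|\le\dd(u_{j-1},u_j)$. Assume that
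\[
\Xi(u_j)\le3r\ \mbox{ and }\ \widetilde S(u_j)\ge\theta\quad\mbox{whenever}\quad\alpha<\psi_j\le\alpha+2b,
\]
and that $\widetilde J(u_0)-\widetilde J(u_n)\le\min\{1,b\theta/C_2\}$. Then $\psi_j\le\alpha+b$ for all $j\le n$.
\end{lem}
\begin{pf}
By (iii), $\dd(u_{j-1},u_j)\le h$ for all $j$. If the conclusion fails, let $j_2$ be the first index with $\psi_{j_2}>\alpha+b$, and let $j_1$ be the last index before $j_2$ with $\psi_{j_1}\le\alpha$. For $j_1<j\le j_2$ we have $\alpha<\psi_j\le\alpha+2b$. So $\widetilde S(u_j)\ge\theta$, and both $\int u_j^p$ and $\int u_{j-1}^p$ are at most $Q_0+4r\le2Q_0$. By (iv),
\[
b<\sum_{j_1<j\le j_2}\dd(u_{j-1},u_j)\le\frac{C_2}\theta\big(\widetilde J(u_{j_1})-\widetilde J(u_{j_2})\big)\le b,
\]
a contradiction.
\end{pf}

\section{Proof of Theorem \ref{T}}

We first count the critical points of $J_\e$, and then show that they solve \eqref{P}.

\subsection{Part I: The number of critical points}

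\begin{prop}\label{count}
Let $\eta$ be given by Lemma \ref{annulus}, and let $0<\kappa<\min\{c/16,\ \eta/2,\ r\eta/(2C_2)\}$. For all small $\e$, the functional $J_\e$ has at least $\cat_{M_\delta}(M)$ critical points in the closed set
\[
\mathcal R=\{u\in\D_\e:\Xi(u)\le3r,\ |J_\e(u)-c|\le2\kappa\}.
\]
\end{prop}
\begin{pf}
Let $\gamma$ be the path of Theorem \ref{auto}(c). For $y\in M$ and $t\in[0,1]$ put
\[
u_0(y,t)=\gamma(t)(\cdot-y/\e).
\]
For small $\e$, this function vanishes outside $B_{\rho/\e}(y/\e)\cap Z_\e$. Since $\omega_\e=R$ on $Z_\e$, $u_0$ is then a continuous map from $M\times[0,1]$ to $\D_\e$. By the continuity of $V$, the fact that $\chi=1$ near $M$, and \eqref{JL}, for small $\e$ we also have
\begin{equation}\label{close}
|J_\e(u_0(y,t))-L(\gamma(t))|\le\frac\kappa6\ \mbox{ for all }y,t,\qquad J_\e\ge L-\frac\kappa6\ \mbox{ on }\D_\e.
\end{equation}
Fix any such $\e<\eta$. We may assume that $J_\e$ has only finitely many critical points $v_1,\dots,v_k$ in $\mathcal R$, where for the moment $k=0$ is allowed. Put $z_i=\beta(v_i)\in M_{2\rho}$. We must prove that $\cat_{M_\delta}(M)\le k$.

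\step{Step 1: Choice of the descent.}
Choose $\alpha$ and $b\in(0,r]$ so that the interval $[\alpha,\alpha+2b]$ is contained in $[13\rho/\ell,14\rho/\ell]$ and contains none of the numbers $|z_i-z_j|/\ell$. By Lemma \ref{PS} there is $\eta'>0$ such that
\begin{equation}\label{ring}
S_\e(u)\ge2\eta'\quad\mbox{if }u\in\mathcal R\mbox{ and }\alpha\le|\beta(u)-z_i|/\ell\le\alpha+2b\mbox{ for some }i.
\end{equation}
Put $\tau=b\eta'/(2C_2)$. Again by Lemma \ref{PS}, there is $0<\sigma\le\min\{\kappa/6,\eta,\eta',\tau/2\}$ such that every $u\in\mathcal R$ with $S_\e(u)\le2\sigma$ satisfies
\begin{equation}\label{near}
|J_\e(u)-J_\e(v_i)|<\tau/2\quad\mbox{and}\quad|\beta(u)-z_i|<\rho\quad\mbox{for some }i.
\end{equation}
If $k=0$, this means that there is no such $u$. Let $\widetilde J$ and $T$ be given by Proposition \ref{scheme}, with this $\sigma$ and with $h=b$. Define
\[
u_n(y,t)=T^nu_0(y,t),\qquad e_n(y)=\max_{t\in[0,1]}\widetilde J(u_n(y,t)).
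\]
Each path $u_n(y,\cdot)$ is continuous and nondecreasing, and starts at $0$. The numbers $e_n(y)$ are continuous in $y$ and nonincreasing in $n$.

\step{Step 2: The high part of each path stays concentrated.}
By \eqref{close},
\[
L(u_n(y,1))\le\widetilde J(u_n(y,1))+\frac\kappa3\le\widetilde J(u_0(y,1))+\frac\kappa3\le-1+\frac{2\kappa}3<0.
\]
So $u_n(y,\cdot)\in\Gamma$. The definition of $c$ and \eqref{close} now give
\[
c-\frac\kappa3\le e_n(y)\le c+\frac{2\kappa}3.
\]
In particular, the sets
\[
\mathcal H_n(y)=\{t\in[0,1]:\widetilde J(u_n(y,t))>c-\kappa\}
\]
are nonempty. They decrease with $n$.

Let $t\in\mathcal H_n(y)$ and write $u_j=u_j(y,t)$. Then $L(\gamma(t))\ge c-2\kappa$, so $\Xi(u_0)=0$ by Theorem \ref{auto}(c). Moreover $|J_\e(u_j)-c|\le2\kappa\le\eta$ for $j\le n$, and
\[
\widetilde J(u_0)-\widetilde J(u_n)\le2\kappa\le\min\{1,r\eta/C_2\}.
\]
By Lemma \ref{annulus}, $\widetilde S(u_j)\ge\eta$ whenever $r<\Xi(u_j)\le3r$. Apply Lemma \ref{cross} to $\psi_j=\Xi(u_j)$, with $(r,r,\eta)$ in place of $(\alpha,b,\theta)$. It gives $\Xi(u_j)\le2r$ for $j\le n$. Hence
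\begin{equation}\label{trap}
u_n(y,t)\in\mathcal R\quad\mbox{for all }t\in\mathcal H_n(y).
\end{equation}

\step{Step 3: The position of a path.}
Set $\mu_n(y,t)=\big(\widetilde J(u_n(y,t))-c+\kappa\big)^+$ and
\[
\overline\beta_n(y)=\frac{\int_{\mathcal H_n(y)}\mu_n(y,t)\,\beta(u_n(y,t))\,dt}{\int_{\mathcal H_n(y)}\mu_n(y,t)\,dt}.
\]
The integrands, extended by zero, are continuous on $M\times[0,1]$, and the denominator is positive. So $\overline\beta_n$ is continuous. Any two elements of the path $u_n(y,\cdot)$ are ordered. Therefore \eqref{trap} and Lemma \ref{bary} give
\begin{equation}\label{position}
|\overline\beta_n(y)-\beta(u_n(y,t))|\le6\rho\quad\mbox{for all }t\in\mathcal H_n(y).
\end{equation}
Define $\overline\beta_s$ for real $s\ge0$ by linear interpolation. If $t\in\mathcal H_{n+1}(y)$, the barycenters of $u_n(y,t)$ and $u_{n+1}(y,t)$ differ by at most $\ell h\le\rho$. So, for $n\le s\le n+1$, the point $\overline\beta_s(y)$ lies within $7\rho$ of $\beta(u_{n+1}(y,t))\in M_{2\rho}$. Recalling also the support of $u_0(y,t)$, we conclude that
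\begin{equation}\label{homot}
\overline\beta_s(y)\in M_{9\rho}\ \mbox{ for all }s\ge0,\qquad|\overline\beta_0(y)-y|\le\rho.
\end{equation}

\step{Step 4: An open cover of $M$.}
For $1\le i\le k$ and $n\ge0$ let
\[
O_{i,n}=\{y\in M:|e_n(y)-J_\e(v_i)|<\tau,\ |\overline\beta_n(y)-z_i|<7\rho\}.
\]
These sets are open in $M$. To see that they cover $M$, fix $y$, and let $t_n\in\mathcal H_n(y)$ realize $e_n(y)$. Then
\[
\Theta(u_{n-1}(y,t_n))\le e_{n-1}(y)-e_n(y)\to0.
\]
By Proposition \ref{scheme}(i) and (iii), $S_\e(u_n(y,t_n))\le2\sigma$ for large $n$. Now \eqref{trap}, \eqref{near} and \eqref{position} show that $y\in O_{i,n}$ for some $i$. In particular $k\ge1$.

\step{Step 5: A path stays near $z_i$ between two visits.}
We claim that
\begin{equation}\label{stay}
|\overline\beta_s(y)-z_i|\le20\rho\quad\mbox{if }y\in O_{i,n_1}\cap O_{i,n_2}\mbox{ and }n_1\le s\le n_2.
\end{equation}
Let $t$ realize $e_{n_2}(y)$. For $n_1\le n\le n_2$ we have $t\in\mathcal H_n(y)$, so $u_n=u_n(y,t)\in\mathcal R$. Moreover
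\[
\widetilde J(u_{n_1})-\widetilde J(u_{n_2})\le e_{n_1}(y)-e_{n_2}(y)\le\min\{1,2\tau\}=\min\{1,b\eta'/C_2\}.
\]
Let $\psi_n=|\beta(u_n)-z_i|/\ell$. By \eqref{position}, $\psi_{n_1}\le13\rho/\ell\le\alpha$. In view of Lemma \ref{bary} and \eqref{ring}, Lemma \ref{cross} applies to $u_{n_1},\dots,u_{n_2}$ with $\theta=\eta'$. It gives $|\beta(u_n)-z_i|\le14\rho$. By \eqref{position}, the claim holds for integer $s$, and hence for all $s$.

\step{Step 6: Conclusion.}
Take a finite partition of unity $(\varphi_{i,n})$ on $M$ subordinate to $(O_{i,n})$. The closed sets
\[
F_i=\Big\{y\in M:\sum_n\varphi_{i,n}(y)\ge\frac1k\Big\},\qquad1\le i\le k,
\]
cover $M$. On $F_i$ define the continuous function
\[
s_i(y)=\frac{\sum_nn\,\varphi_{i,n}(y)}{\sum_n\varphi_{i,n}(y)}.
\]
Its value lies between two indices $n$ for which $y\in O_{i,n}$. So, by \eqref{stay}, the point $\overline\beta_{s_i(y)}(y)$ belongs to the ball $\overline B_{20\rho}(z_i)$, which is contained in $M_{22\rho}=M_\delta$.

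We now deform $F_i$ in three stages. First move $y$ along a segment to $\overline\beta_0(y)$. Then follow $\overline\beta_{\vartheta s_i(y)}(y)$ for $0\le\vartheta\le1$. Finally move along a segment to $z_i$. By \eqref{homot}, the whole deformation takes place in $M_\delta$. Thus each $F_i$ is contractible in $M_\delta$, and $\cat_{M_\delta}(M)\le k$.
\end{pf}

\subsection{Part II: Concentration and the maximum points}

Apply Proposition \ref{count} along a sequence of values of $\kappa$ tending to zero. We obtain a function $\kappa(\e)$, with $\kappa(\e)\to0$ as $\e\to0$, such that for small $\e$ the set
\[
\Sigma_\e=\Big\{u\in\D_\e:J_\e'(u)=0,\ \int u^p\le2Q_0,\ |J_\e(u)-c|\le2\kappa(\e)\Big\}
\]
has at least $\cat_{M_\delta}(M)$ elements. They are continuous by Theorem \ref{holder} and positive by Lemma \ref{comp}(ii).

Let $\e_n\to0$ and $u_n\in\Sigma_{\e_n}$. By Proposition \ref{key}, along a subsequence, $u_n(\cdot+y_n)\to U$ in $Y$ and $\e_ny_n\to z\in M$, where $U$ is a ground state. The functions $\Delta_\Phi u_n$ are uniformly bounded on $\Lambda_{\e_n}+B_2$. By Theorem \ref{holder}, the $u_n$ satisfy a uniform H\"older estimate on the unit balls centered in $\Lambda_{\e_n}$. Together with the convergence in $L^\Phi$, this gives
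\begin{equation}\label{unif}
\sup_{x\in\Lambda_{\e_n}}|u_n(x)-U(x-y_n)|\to0.
\end{equation}

Choose $r_1$ with $U\le a/2$ outside $B_{r_1}$. For large $n$ and $|x-y_n|>r_1$ we have $g(\e_nx,u_n)\le\nu\Phi'(u_n)$. Inside $\Lambda_{\e_n}$ this follows from \eqref{unif}, and outside it follows from the definition of $g$. Hence $-\Delta_\Phi u_n+\nu\Phi'(u_n)\le0$ for $|x-y_n|>r_1$, and Lemma \ref{comp}(i) yields
\begin{equation}\label{decay}
u_n(x)\le Ce^{-\alpha_0|x-y_n|}\quad\mbox{in }\R^N,
\end{equation}
where $\alpha_0=\alpha_0(\Phi,\nu)$ and $C$ does not depend on $n$.

By \eqref{unif} and \eqref{decay}, $u_n(\cdot+y_n)\to U$ uniformly on $\R^N$. As $U\le R-2$, we have $u_n\le R-1$ for large $n$. Since $\chi=1$ near $z$, \eqref{decay} also shows that, for large $n$, $u_n\le a$ wherever $\chi(\e_nx)\ne1$. Therefore $g(\e_nx,u_n)=f(u_n)$, and $u_n$ solves $(P_{\e_n})$.

Let $x_n$ be a global maximum point of $u_n$. Since $u_n(x_n)\to\max U>0$, the sequence $x_n-y_n$ is bounded, by \eqref{decay}. Thus $\e_nx_n\to z\in M$, and \eqref{decay} holds with $x_n$ in place of $y_n$ and a larger $C$. Along a further subsequence, $u_n(\cdot+x_n)$ converges in $Y$ and uniformly to a translate of $U$, which is again a ground state.

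The sequences $\e_n\to0$ and $u_n\in\Sigma_{\e_n}$ were arbitrary. Arguing by contradiction, we conclude that there are $\e_\delta>0$ and $C>0$ such that, for $\e<\e_\delta$, every element of $\Sigma_\e$ solves \eqref{P} and satisfies (ii), and that (i) and (iii) hold. This completes the proof of Theorem \ref{T}.\hfill\rule{0.5em}{0.5em}

\end{document}
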